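\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title{Independent Sets in Flag Spheres Beyond the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\alpha(d,n)$ be the largest size of an independent set in the graph of a flag $(d-1)$-sphere with $n$ vertices. For all $k\geq 2$ and $d>\binom{k+1}{2}$, we prove that
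\[ \alpha(d,n)\geq n-(k^2+o(1))\,n^{1/k}. \]
The best previous bound was $n-O(\sqrt n)$ for every $d\geq4$. For arbitrary simplicial spheres, the maximum is known to be $n-\Theta(n^{1/\lfloor d/2\rfloor})$. We prove that for $d\geq 4$, flag spheres attain this order if and only if $d\in\{4,5,7\}$.
\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if its faces are exactly the cliques of its graph. Extremal problems for simplicial spheres can have quite different answers when the spheres are required to be flag. We consider one such problem here. Let $\alpha(d,n)$ be the largest size of an independent set in the graph of a flag $(d-1)$-sphere with $n$ vertices, and let $\beta(d,n)$ be the same maximum over all simplicial $(d-1)$-spheres. Throughout, $d$ is fixed and implicit constants may depend on it.

Chudnovsky and Nevo \cite{CN} conjectured that $\alpha(d,n)=\lfloor n/2\rfloor-(d-2)$, and proved this for $d\leq 3$. Shah \cite{Shah} disproved the conjecture for every $d\geq 4$. Starting from neighborly cubical spheres, he showed that $\alpha(d,n)\geq n-O(n/(\log n)^{\lfloor d/2\rfloor-1})$ for infinitely many $n$. De Loera, Fang, Lu, Wei, and Zheng \cite{DFLWZ} then proved that for $d\geq 4$,
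\begin{equation}\label{eq: known}
n-4\sqrt n-O(1)\ \leq\ \alpha(d,n)\ \leq\ \beta(d,n)\ =\ n-\Theta\big(n^{1/\lfloor d/2\rfloor}\big).
\end{equation}
This determines the order of $n-\alpha(d,n)$ for $d=4,5$, and they left the gap for $d\geq6$ open. The obvious way to close it would be to construct flag spheres that match the upper bound.

In this paper, we improve both sides of \eqref{eq: known}. Our first result lowers the exponent $1/2$ for every $d\geq 7$.

\begin{thm}\label{thm: lower}
Let $k\geq 2$ and $d\geq\binom{k+1}{2}+1$. Then, as $n\to\infty$,
\[ \alpha(d,n)\geq n-(k^2+o(1))\,n^{1/k}. \]
\end{thm}

One may take $k=\lfloor(\sqrt{8d-7}-1)/2\rfloor$, so the exponent is about $1/\sqrt{2d}$. For $d=7$ it equals $1/3$, which is optimal. Our second result shows that there is no further dimension in which flag spheres match arbitrary ones.

\begin{thm}\label{thm: class}
If $d\in\{4,5,7\}$, then $\alpha(d,n)=n-\Theta(n^{1/\lfloor d/2\rfloor})$. If $d=6$ or $d\geq 8$, then
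\[ \lim_{n\to\infty}\frac{n-\alpha(d,n)}{n^{1/\lfloor d/2\rfloor}}=\infty. \]
\end{thm}

The case $k=2$ of Theorem~\ref{thm: lower} and the cases $d=4,5$ of Theorem~\ref{thm: class} are due to \cite{DFLWZ}. We do not determine the order of $n-\alpha(d,n)$ when $d=6$ or $d\geq8$. In particular, our proof of Theorem~\ref{thm: class} does not gain a power of $n$. We do show that the threshold $\binom{k+1}2+1$ is optimal for constructions with the same product structure as ours (Proposition~\ref{prop: product}).

Here is an outline of the proofs. As in \cite{Shah}, the independent vertices are placed inside cells whose boundaries have flag triangulations. In \cite{DFLWZ}, they subdivide edges in a join of two cycles. The analogous subdivision of $(k-1)$-simplices in a join of $k\geq3$ cycles destroys flagness. We therefore replace each such simplex by a higher-dimensional polytope whose boundary triangulation has one facet for each tournament on $k$ nodes. For $k=3$, this is the triangular prism with the cyclic choice of diagonals familiar from Sch\"onhardt's polyhedron \cite{Sch}. For Theorem~\ref{thm: class}, we pass to many independent vertices with isomorphic links and ask which faces of such a link determine its vertex. The hard Lefschetz theorem, the graph removal lemma, and Alexander duality each restrict these faces. The three restrictions are incompatible when $d=6$ or $d\geq8$.

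\textbf{Organization of the paper.} Section~\ref{sec: bg} collects the background. Section~\ref{sec: block} constructs the basic triangulation, and Section~\ref{sec: lower} assembles copies of it to prove Theorem~\ref{thm: lower}. Section~\ref{sec: links} gives two inequalities for vertex links, from which we derive Theorem~\ref{thm: class} in Section~\ref{sec: class}.

\section{Background}\label{sec: bg}

\subsection{Simplicial Complexes}

For a simplicial complex $\mc K$, we write $V(\mc K)$ for its vertex set, $G(\mc K)$ for its graph, $f_i(\mc K)$ for its number of $i$-dimensional faces, and $\mc K[U]$ for the subcomplex induced on $U\subseteq V(\mc K)$. The empty set counts as a face. We abbreviate $\{x,y,z\}$ to $xyz$ and $\{1,\dots,t\}$ to $[t]$. The \emph{link} of a face $\tau$ is
\[ \lk_{\mc K}(\tau)=\{\rho:\rho\cap\tau=\varnothing,\ \rho\cup\tau\in\mc K\}. \]

If $\mc K$ is flag, then $\lk_{\mc K}(\tau)$ is the subcomplex induced on the common neighbors of the vertices of $\tau$. Flagness is preserved by taking links, induced subcomplexes, suspensions, and edge subdivisions (see \cite{LN} for the last). We also use the following standard gluing of piecewise linear (PL) spheres.

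\begin{lemma}\label{lem: glue}
Let $\mc K$ and $\mc K'$ be disjoint flag PL $(d-1)$-spheres, and let $v\in V(\mc K)$ and $v'\in V(\mc K')$ have isomorphic links. Deleting $v$ and $v'$ and identifying their links yields a flag PL $(d-1)$-sphere.
\end{lemma}

\begin{proof}
The deletions are PL balls whose boundaries are the two links \cite[Chapter~3]{RS}. These boundaries are induced subcomplexes, so the result is a simplicial complex, and it is a PL sphere. No edge joins interior vertices of different balls. Hence every clique lies in one ball and is a face of it.
\end{proof}

Suppose that the vertices of $\mc K$ are vectors in a real vector space. A \emph{representation} of a vector $z$ in $\mc K$ is an expression $z=\sum_{u\in F}\lambda_u u$ with $F\in\mc K$ and all $\lambda_u>0$. We say that $\mc K$ \emph{triangulates} a set $C$ if each vector in $C$ has exactly one representation and no other vector has any. If $\mc K$ triangulates $\R^d$, then its faces span a complete simplicial fan, so $\mc K$ is a PL $(d-1)$-sphere.

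\subsection{Homology Spheres}

All homology has coefficients in $\F_2$. A \emph{homology $(d-1)$-sphere} is a pure $(d-1)$-dimensional complex in which the link of each face $\tau$ has the homology of $\mathbb S^{d-|\tau|-1}$. This class contains all simplicial spheres and is closed under taking links. For a homology $(d-1)$-sphere $\mc K$, Alexander duality gives isomorphisms
\begin{equation}\label{eq: alex}
\rH_i(\mc K[W])\cong \rH^{d-2-i}(\mc K[V(\mc K)\setminus W])
\end{equation}
that are natural with respect to inclusions of the sets $W$; see \cite[Chapter~8]{Mun}.

We need the hard Lefschetz theorem for spheres \cite{Adi,PP}, in the form given by \cite[Theorem~1.2]{KX}. For each homology $(d-1)$-sphere $\mc K$, it provides a field $\Bbbk$ and linear forms $\theta_1,\dots,\theta_d,\omega$ in the Stanley--Reisner ring $\Bbbk[\mc K]$ with the following property. The ring $A=\Bbbk[\mc K]/(\theta_1,\dots,\theta_d)$ vanishes above degree $d$, and $\omega^{d-2i}\colon A_i\to A_{d-i}$ is an isomorphism for $i\leq d/2$. The next consequence is a form of the Gr\"unbaum--Kalai--Sarkaria inequality proved in \cite{Adi}.

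\begin{lemma}\label{lem: gks}
Let $\mc L$ be a subcomplex of a homology $(d-1)$-sphere. If $\mc L$ has $M$ faces with at most $d/2$ vertices, then it has $O(M)$ faces in total.
\end{lemma}

\begin{proof}
The ring $\Bbbk[\mc L]/(\theta_1,\dots,\theta_d,\omega)$ is a quotient of $A/(\omega)$, so it vanishes in every degree $j>d/2$. For such $j$, this gives
\[ f_{j-1}(\mc L)\leq\dim\Bbbk[\mc L]_j\leq(d+1)\dim\Bbbk[\mc L]_{j-1}. \]
Since $\dim\Bbbk[\mc L]_{\lfloor d/2\rfloor}\leq 2^dM$, iterating proves the lemma.
\end{proof}

\subsection{The Removal Lemma}

Finally, we use the graph removal lemma for cliques \cite{EFR}; see also \cite{CF}.

\begin{lemma}\label{lem: removal}
Fix $r\geq3$. If a graph on $m$ vertices has $o(m^r)$ cliques of size $r$, then all of them can be destroyed by deleting $o(m^2)$ edges.
\end{lemma}

\section{A Flag Triangulation from Tournaments}\label{sec: block}

Fix $k\geq2$. Let $E$ be the space of real skew-symmetric $k\times k$ matrices, with inner product $\langle\xi,\eta\rangle=\sum_{i<j}\xi_{ij}\eta_{ij}$. Let $Y\subseteq E$ consist of the matrices whose row sums all vanish, and let $\pi\colon E\to Y$ be the orthogonal projection. The kernel of $\pi$ consists of the matrices $(\varphi_i-\varphi_j)_{i,j}$ with $\varphi\in\R^k$. Hence
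\[ \dim(\R^k\times Y)=\tbinom k2+1. \]
In this section, we construct a flag complex $\mc T$ that triangulates $\R^k_{\geq0}\times Y$.

For $i\neq j$, let $\varepsilon_{ij}\in E$ have entry $1$ in position $(i,j)$, entry $-1$ in position $(j,i)$, and zeros elsewhere. Put
\[ x_{ij}=(e_i,\pi\varepsilon_{ij})\in\R^k\times Y, \]
where $e_i$ is the $i$th unit vector, and let $C$ be the convex cone generated by the $x_{ij}$. (These vectors form a Cayley embedding in the sense of \cite[Section~9.2]{DRS}.) Let $\mc O$ be the flag complex on the $x_{ij}$ whose only non-edges are the pairs $x_{ij}x_{ji}$. It is isomorphic to the boundary of the $\binom k2$-dimensional cross-polytope. Reading $x_{ij}$ as an arc $i\to j$ identifies its facets with the tournaments on $[k]$.

For $\eta\in Y$, set $h_i(\eta)=\max_{j\neq i}\eta_{ij}$, and define a linear functional on $\R^k\times Y$ by
\[ \ell_\eta(w,y)=\sum_{i=1}^k h_i(\eta)w_i-\langle\eta,y\rangle. \]
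Since $\ell_\eta(x_{ij})=h_i(\eta)-\eta_{ij}\geq0$, the set $C_\eta=C\cap\ker\ell_\eta$ is a face of $C$. We have $C_0=C$, while $C_\eta\subseteq\partial C$ for $\eta\neq0$.

\begin{prop}\label{prop: boundary}
The cone $C$ is full-dimensional, and $\mc O$ triangulates $\partial C$.
\end{prop}

\begin{proof}
Write $a^+=\max(a,0)$. The nonnegative coefficient vectors supported on faces of $\mc O$ are precisely the vectors $(\xi_{ij}^+)_{i\neq j}$ with $\xi\in E$. The corresponding combination of the $x_{ij}$ is
\[ \Phi(\xi)=\Big(\sum_j\xi^+_{1j},\ \dots,\ \sum_j\xi^+_{kj},\ \pi\xi\Big). \]

We first show that $\Phi$ is injective. Suppose that $\Phi(\xi)=\Phi(\xi')$ and $\xi\neq\xi'$. Then $\xi'-\xi=(\varphi_i-\varphi_j)_{i,j}$ for a nonconstant $\varphi$. Choose $i$ with $\varphi_i$ largest and $j$ with $\varphi_j$ smallest. Row $i$ of $\xi'$ is entrywise at least row $i$ of $\xi$, with strict inequality in column $j$. The positive parts of these rows have equal sums, so $\xi'_{ij}\leq0$. The same argument for row $j$, with $\xi$ and $\xi'$ interchanged, gives $\xi_{ji}\leq0$. Thus $0\leq\xi_{ij}<\xi'_{ij}\leq0$, a contradiction.

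Next we show that the image of $\Phi$ lies in $\partial C$. Consider a facet of $\mc O$, viewed as a tournament. If some node $i$ has no outgoing arc, then the facet lies in the supporting hyperplane $w_i=0$. Otherwise, let $p$ be a stationary distribution of the random walk that follows a uniformly chosen outgoing arc. For each arc $i\to j$, put
\[ \eta_{ij}=-\eta_{ji}=p_i/\deg^+(i), \]
where $\deg^+$ denotes outdegree. Then $\eta\neq0$, and stationarity says that $\eta\in Y$. In row $i$, the outgoing arcs have equal nonnegative entries and the incoming arcs have nonpositive entries. So $\eta_{ij}=h_i(\eta)$ for every arc $i\to j$, and the facet lies in $C_\eta$.

The polytope $P=\conv\{x_{ij}\}$ is the intersection of $C$ with the $\binom k2$-dimensional affine space $\sum_iw_i=1$. We have embedded the sphere $|\mc O|$, of dimension $\binom k2-1$, into the boundary of $P$ in this space. By the Borsuk--Ulam theorem, a sphere does not embed in the Euclidean space of the same dimension. Therefore $P$ is full-dimensional and the embedding misses no point of $\partial P$.
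\end{proof}

It remains to fill in the inside and the outside of $C$. The hyperplanes $\eta_{ij}=\eta_{il}$, for distinct $i,j,l$, cut $Y$ into cones on which every $h_i$ is linear. These cones are pointed, because only $0\in Y$ lies on all the hyperplanes. Their barycentric subdivision is a flag complex $\mc S$ that triangulates $Y$. (For $k=2$, we have $Y=0$ and $\mc S=\{\varnothing\}$.) We identify each vertex $s$ of $\mc S$ with $(0,s)\in\R^k\times Y$.

Let $v=\sum_{i\neq j}x_{ij}$, which is an interior point of $C$. Define $\mc T$ to be the flag complex on $V(\mc O)\cup V(\mc S)\cup\{v\}$ whose edges are the edges of $\mc O$, the edges of $\mc S$, all pairs $vx_{ij}$, and the pairs $sx_{ij}$ with $x_{ij}\in C_s$.

\begin{prop}\label{prop: block}
The complex $\mc T$ triangulates $\R^k_{\geq0}\times Y$.
\end{prop}

\begin{proof}
All vertices of $\mc T$ lie in $\R^k_{\geq0}\times Y$. Let $z=(w,y)$ be a point of this set. We claim that there is a unique decomposition
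\begin{equation}\label{eq: nearest}
z=z'+(0,\eta),\qquad \eta\in Y,\quad z'\in C_\eta.
\end{equation}
The slice $P_w=\{y':(w,y')\in C\}$ is the nonempty polytope $\sum_iw_i\conv\{\pi\varepsilon_{ij}:j\neq i\}$. The maximum of $\langle\eta,\cdot\rangle$ on it is $\sum_ih_i(\eta)w_i$. Hence $z'=(w,y')$ satisfies \eqref{eq: nearest} exactly when $y'$ is a point of $P_w$ maximizing $\langle y-y',\cdot\rangle$. This condition characterizes the point of $P_w$ nearest to $y$, proving the claim.

If $\zeta=\sum_{s\in\sigma}\lambda_ss$ is a representation in $\mc S$, then $\ell_\zeta=\sum_{s\in\sigma}\lambda_s\ell_s$. So $x_{ij}\in C_\zeta$ if and only if $x_{ij}$ is adjacent to every vertex of $\sigma$. Also, $v$ is adjacent to no vertex of $\mc S$. It follows that in any representation of $z$ in $\mc T$, the terms from $\mc S$ add up to the vector $(0,\eta)$ of \eqref{eq: nearest}, and the other terms add up to $z'$. In particular, the terms from $\mc S$ are uniquely determined.

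If $\eta=0$, then $z\in C$ has exactly one representation in the cone over $\mc O$ with apex $v$, by Proposition~\ref{prop: boundary}. If $\eta\neq0$, then $v$ cannot occur, and $z'\in\partial C$ has exactly one representation in $\mc O$. Since $\ell_\eta(z')=0$, this representation uses only vertices in $C_\eta$. It therefore combines with the representation of $\eta$ in $\mc S$ to give a representation of $z$ in $\mc T$.
\end{proof}

\section{Proof of Theorem~\ref{thm: lower}}\label{sec: lower}

Let $d=\binom{k+1}2+1$, which is the dimension of $(\R^2)^k\times Y$. For $t\geq2$, let $a_1,b_1,\dots,a_t,b_t$ be the vertices, in cyclic order, of a regular $2t$-gon centered at $0\in\R^2$. A \emph{sector} is a cone spanned by two consecutive vertices. For $c\in[t]^k$, define
\[ \iota_c\colon\R^k\times Y\to(\R^2)^k\times Y,\qquad \iota_c(w,y)=(w_1a_{c_1},\dots,w_ka_{c_k},y). \]

We define a flag complex $\mc K_t$ with two kinds of vertices. The first are the \emph{copies} $\iota_c(u)$ of the vertices $u$ of $\mc T$. The second are the $kt$ \emph{spacers}, which equal some $b_p$ in one factor $\R^2$ and vanish in all other factors. Two distinct vertices are adjacent when both of the following hold:
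\begin{enumerate}[(a)]
\item in each factor $\R^2$, their components lie in a common sector;
\item if neither is a spacer, they are copies of adjacent vertices of $\mc T$.
\end{enumerate}
The vector $\iota_c(x_{ij})$ depends on $c$ only through $c_i$, and $\iota_c(s)$ does not depend on $c$. Thus
\begin{equation}\label{eq: count}
n_t:=f_0(\mc K_t)=t^k+k(k-1)t+kt+f_0(\mc S)=t^k+k^2t+f_0(\mc S).
\end{equation}
We call the $t^k$ copies of $v$ the \emph{cone vertices}. For $k=2$, the complex $\mc K_t$ is the subdivided join of two cycles from \cite{DFLWZ}.

\begin{prop}\label{prop: sphere}
The complex $\mc K_t$ is a flag PL $(d-1)$-sphere. Its cone vertices form an independent set, and the link of each is the boundary of a $(d-1)$-dimensional cross-polytope.
\end{prop}

\begin{proof}
We show that $\mc K_t$ triangulates $(\R^2)^k\times Y$. By (a), the components of a clique in any one factor $\R^2$ involve at most one direction $a_p$ and at most one direction $b_q$, and these are consecutive if both occur. Hence every face of $\mc K_t$ consists of some $\iota_c(F)$, with $F\in\mc T$, and at most one spacer from each factor.

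Given $z=(z_1,\dots,z_k,y)$, write $z_i=w_ia_{c_i}+\lambda_ib_{q_i}$, where $w_i,\lambda_i\geq0$ and $a_{c_i},b_{q_i}$ are consecutive. The two summands are uniquely determined. In a representation of $z$, the spacer terms must be the $\lambda_ib_{q_i}$. The remaining terms must be the image under $\iota_c$ of the representation of $(w,y)$ in $\mc T$, which exists and is unique by Proposition~\ref{prop: block}. The index $c_i$ is ambiguous only when $w_i=0$, and then no vertex in this image depends on $c_i$. Conversely, these terms are supported on a clique. So $z$ has exactly one representation, and $\mc K_t$ is a flag PL sphere.

The neighbors of $\iota_c(v)$ are the vertices $\iota_c(x_{ij})$ and, for each $i$, the two spacers next to $a_{c_i}$ in the $i$th factor. None is a cone vertex. The non-edges among them form a perfect matching with $\binom k2+k=d-1$ pairs.
\end{proof}

By \eqref{eq: count}, this proves the desired bound when $n=n_t$. We reach the other values of $n$ by gluing.

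\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Suspension gives $\alpha(d+1,n+2)\geq\alpha(d,n)$, so we may assume $d=\binom{k+1}2+1$. Note that $n_2>2d$. Choosing each $t_j\geq2$ in turn as large as possible, write
\[ n-2d=\sum_{j=1}^p(n_{t_j}-2d)+r,\qquad 0\leq r<n_2-2d. \]
Since $n_{t+1}-n_t=O(t^{k-1})$, each step replaces the current remainder $R$ by $O(R^{1-1/k})$. Hence $t_1\leq n^{1/k}$, all later $t_j$ are $O(n^{(k-1)/k^2})$, and $p=O(\log n)$.

Use Lemma~\ref{lem: glue} to glue $\mc K_{t_1},\dots,\mc K_{t_p}$ in a chain along links of cone vertices. This uses at most two cone vertices of each sphere. Each gluing deletes two vertices and identifies $2(d-1)$ pairs, so the resulting flag sphere has $n-r$ vertices. Subdividing $r$ edges brings the number to $n$. The surviving cone vertices are still independent, and the number of other vertices is at most
\[ r+\sum_{j=1}^p\big(k^2t_j+f_0(\mc S)\big)\leq(k^2+o(1))\,n^{1/k}.\qedhere \]
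\end{proof}

\section{Counting Faces in Vertex Links}\label{sec: links}

Let $\mc K$ be a flag homology $(d-1)$-sphere and $\mc H$ a flag homology $(d-2)$-sphere. An \emph{$\mc H$-family} in $\mc K$ is an independent set $I$, with an isomorphism $\phi_v\colon\mc H\to\lk_{\mc K}(v)$ for each $v\in I$, such that the sets
\[ V_x=\{\phi_v(x):v\in I\},\qquad x\in V(\mc H), \]
are pairwise disjoint. For $\tau\in\mc H$, let $\nu(\tau)$ be the number of distinct faces $\phi_v(\tau)$ with $v\in I$. Disjointness of the $V_x$ makes $\nu$ monotone under inclusion. Each $(d-2)$-dimensional face of $\mc K$ lies in two facets, so
\begin{equation}\label{eq: facet}
\nu(F)\geq|I|/2\quad\text{for every facet $F$ of $\mc H$.}
\end{equation}

We will twice use the following way of \emph{splitting the family at $\tau$}. For each face $T$ of the form $\phi_v(\tau)$, the set $I_T=\{v\in I:\phi_v(\tau)=T\}$ is a $\lk_{\mc H}(\tau)$-family in the homology $(d-|\tau|-1)$-sphere $\lk_{\mc K}(T)$. If $\nu_T$ is its counting function, then
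\[ \sum_T|I_T|=|I|,\qquad\sum_T\nu_T(\rho)=\nu(\tau\cup\rho)\quad\text{for }\rho\in\lk_{\mc H}(\tau). \]

\begin{lemma}\label{lem: shadow}
If $\tau\subseteq F\in\mc H$, then $\nu(F)=O\big(\sum_\rho\nu(\tau\cup\rho)\big)$, where $\rho$ ranges over the subsets of $F\setminus\tau$ with $|\rho|\leq(d-|\tau|)/2$.
\end{lemma}

\begin{proof}
Split the family at $\tau$. Apply Lemma~\ref{lem: gks} to the subcomplex of $\lk_{\mc K}(T)$ generated by the faces $\phi_v(F\setminus\tau)$ with $v\in I_T$, and sum over $T$.
\end{proof}

\begin{lemma}\label{lem: dual}
Let $\tau\sqcup\sigma_1\sqcup\sigma_2$ be a facet of $\mc H$ with $\sigma_1,\sigma_2\neq\varnothing$, and put $\mc L_i=\lk_{\mc H}(\tau\cup\sigma_i)$. Then
\[ |I|\leq\sum_{\rho\in\mc L_1}\nu(\tau\cup\rho)+\sum_{\rho\in\mc L_2}\nu(\tau\cup\rho). \]
\end{lemma}

\begin{proof}
After splitting at $\tau$, we may assume $\tau=\varnothing$. Let $a=|\sigma_1|$ and $b=|\sigma_2|$, so that $a+b=d-1$. Then $\mc L_1$ and $\mc L_2$ are induced homology spheres of dimensions $b-1$ and $a-1$. They have no common vertex, since such a vertex would be adjacent to all of the facet $\sigma_1\cup\sigma_2$.

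Let $\mc H'$ be the subcomplex of $\mc H$ induced on the vertices outside $\mc L_1$. By \eqref{eq: alex}, $\rH_{a-1}(\mc H')\cong\F_2$. The fundamental cycle of $\mc L_2$ contains $\sigma_1$, which is a maximal face of $\mc H'$. This cycle is therefore not a boundary, so it generates $\rH_{a-1}(\mc H')$.

Put $U=\bigcup_{x\in V(\mc L_1)}V_x$ and $W=V(\mc K)\setminus(U\cup I)$. The complex $\mc K[U\cup I]$ arises from $\mc K[U]$ by attaching a cone over $\phi_v(\mc L_1)$ for each $v\in I$. Likewise, $\mc K[W\cup I]$ arises from $\mc K[W]$ by attaching cones over the $\phi_v(\mc H')$. These two pairs give exact sequences
\begin{gather*}
\F_2^I\xrightarrow{\ g_1\ }\rH_{b-1}(\mc K[U])\xrightarrow{\ j_1\ }\rH_{b-1}(\mc K[U\cup I]),\\
\rH_a(\mc K[W])\xrightarrow{\ j_2\ }\rH_a(\mc K[W\cup I])\longrightarrow\F_2^I\xrightarrow{\ g_2\ }\rH_{a-1}(\mc K[W]),
\end{gather*}
where $g_i$ sends the basis vector of $v$ to the class of the fundamental cycle of $\phi_v(\mc L_i)$. By \eqref{eq: alex}, $j_2$ is the transpose of $j_1$. Therefore
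\[ \dim\ker g_2=\dim\coker j_2=\dim\ker j_1=\rank g_1, \]
and so $|I|=\rank g_1+\rank g_2$. Finally, the cycles that define $g_i$ involve at most $\sum_{\rho\in\mc L_i}\nu(\rho)$ distinct faces, and this number bounds $\rank g_i$.
\end{proof}

As a first application, we explain the dimension in Theorem~\ref{thm: lower}. The next proposition is not needed later. Its hypothesis holds for the cone vertices $\iota_c(v)$ of $\mc K_t$ with all $c_i$ even.

\begin{prop}\label{prop: product}
Fix $\mc H$ and a coloring $\kappa\colon V(\mc H)\to[k]$. Suppose that for arbitrarily large $t$, some flag $(d-1)$-sphere has an $\mc H$-family indexed by $\Omega(t^k)$ tuples $c\in[t]^k$, in which each $\phi_c(x)$ depends on $c$ only through $c_{\kappa(x)}$. Then $d\geq\binom{k+1}2+1$.
\end{prop}

\begin{proof}
A face that misses a color has $\nu\leq t^{k-1}$, so by \eqref{eq: facet} every facet has all $k$ colors. For $j=k,k-1,\dots,1$, choose a face $F_j$ that is maximal among the faces of $\lk_{\mc H}(F_k\cup\dots\cup F_{j+1})$ with all vertices of color $j$. The union of the $F_j$ is a facet, so each is nonempty.

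For $j\geq2$, apply Lemma~\ref{lem: dual} with $\tau=F_k\cup\dots\cup F_{j+1}$, $\sigma_1=F_j$, and $\sigma_2=F_{j-1}\cup\dots\cup F_1$. Neither $\tau$ nor $\mc L_1$ has a vertex of color $j$. Hence some face of $\mc L_2$ has all the colors $1,\dots,j$. Faces of $\mc L_2$ have at most $|F_j|$ vertices, so $|F_j|\geq j$. Thus $d-1=\sum_j|F_j|\geq\binom{k+1}2$.
\end{proof}

\section{Proof of Theorem~\ref{thm: class}}\label{sec: class}

In this section, $d=6$ or $d\geq8$, and $k=\lfloor d/2\rfloor$. Suppose that the limit in Theorem~\ref{thm: class} fails. Then there is a sequence of flag $(d-1)$-spheres $\mc K$ with independent sets $I$ such that $|I|\to\infty$ and $|I|=\Omega(m^k)$, where $m$ is the number of vertices of $\mc L=\mc K[V(\mc K)\setminus I]$. We will derive a contradiction.

\subsection{Bases and Thin Edges}

By Lemma~\ref{lem: gks}, $\mc L$ has $O(m^k)$ faces. Hence
\[ \sum_{v\in I}f_{d-2}(\lk_{\mc K}(v))\leq2f_{d-2}(\mc L)=O(m^k). \]
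In particular, $m\to\infty$, and at least half of the vertices of $I$ have links of bounded size.

We now pass, a bounded number of times, to a subsequence and to subsets of $I$ of size $\Omega(m^k)$, keeping $\mc L$ and $m$ unchanged. First, we may assume that there are isomorphisms $\phi_v\colon\mc H\to\lk_{\mc K}(v)$, for $v\in I$, with a single complex $\mc H$ for the whole sequence. Next, label the vertices of $\mc L$ independently and uniformly by elements of $V(\mc H)$, and keep those $v$ for which every $\phi_v(x)$ has label $x$. Some labeling keeps a constant fraction of $I$, so we may assume that $I$ is an $\mc H$-family.

Finally, consider the faces $\tau$ of $\mc H$ one at a time. If $\nu(\tau)$ is not $o(m^k)$, pass to a subsequence on which it is $\Omega(m^k)$, and keep one $v$ for each value of $\phi_v(\tau)$. Both the bound $\nu(\tau)=o(m^k)$ and the injectivity of $v\mapsto\phi_v(\tau)$ survive later steps. In the end, every face $\tau$ of $\mc H$ satisfies
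\[ \nu(\tau)=o(m^k)\qquad\text{or}\qquad\nu(\tau)=|I|. \]

Call $\tau$ \emph{large} in the second case. Since $\nu(\tau)\leq m^{|\tau|}$, a large face has at least $k$ vertices. A \emph{basis} is a large face with exactly $k$ vertices. An edge $xy$ of $\mc H$ is \emph{thin}, written $x\approx y$, if it lies in no basis. From now on, faces and links are taken in $\mc H$ unless stated otherwise.

\begin{lemma}\label{lem: axioms}
The bases have the following properties.
\begin{enumerate}[label={(\roman*)}]
\item\label{it: half} Every facet contains a basis. Suppose that a face $F$ contains a basis, that $\tau\subseteq F$, and that $d$ or $|\tau|$ is even. Then $F$ contains a basis $B$ with $|B\cap\tau|\geq|\tau|/2$.
\item\label{it: thin} Every face with $k+1$ vertices contains a thin edge.
\item\label{it: dual} If $\tau\sqcup\sigma_1\sqcup\sigma_2$ is a facet with $\sigma_1,\sigma_2\neq\varnothing$, then $B\setminus\tau\in\lk(\tau\cup\sigma_i)$ for some basis $B$ and some $i\in\{1,2\}$.
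\item\label{it: avoid} Let $\tau\sqcup\sigma$ be a face with $\sigma\neq\varnothing$. If every basis has fewer than $k-|\sigma|$ vertices in $\tau$, then $B\setminus\tau\in\lk(\tau\cup\sigma)$ for some basis $B$. In particular, the link of a nonempty face with fewer than $k$ vertices contains a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be large and $\tau\subseteq F$. By Lemma~\ref{lem: shadow}, $\tau\cup\rho$ is large for some $\rho\subseteq F\setminus\tau$ with $|\rho|\leq(d-|\tau|)/2$. Taking $\tau=\varnothing$ and using monotonicity, we see that a face is large if and only if it contains a basis. Facets are large by \eqref{eq: facet}. For general $\tau$, a basis inside $\tau\cup\rho$ has at least $k-\lfloor(d-|\tau|)/2\rfloor$ vertices in $\tau$. This proves \ref{it: half}.

Suppose that a face $F$ with $k+1$ vertices has no thin edge. Since $\mc L$ is flag, $G(\mc L)$ has $O(m^k)$ cliques of size $k+1$. By Lemma~\ref{lem: removal}, there is a set of $o(m^2)$ edges that includes an edge of every $\phi_v(F)$. Each edge $xy\subseteq F$ lies in a basis $B$, and $v\mapsto\phi_v(B)$ is injective. So a given edge of $\mc L$ equals $\phi_v(xy)$ for at most $m^{k-2}$ vertices $v$. It follows that $|I|=o(m^k)$, a contradiction. This proves \ref{it: thin}.

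For \ref{it: dual}, one of the faces $\tau\cup\rho$ in Lemma~\ref{lem: dual} must be large, and so it contains a basis.

In \ref{it: avoid}, the face $\tau\cup\sigma$ contains no basis, so it extends to a facet $\tau\sqcup\sigma\sqcup\sigma_2$ with $\sigma_2\neq\varnothing$. Apply \ref{it: dual} with $\sigma_1=\sigma$. The outcome $i=2$ would give $|B\setminus\tau|\leq|\sigma|$, contrary to the hypothesis.
\end{proof}

The rest of the argument uses only these four properties. Note one consequence of \ref{it: thin}:
\begin{equation}\label{eq: swap}
\text{if $R\cup y$ and $R\cup z$ are distinct bases whose union is a face, then $y\approx z$.}
\end{equation}

\subsection{The Even Case}

\begin{prop}\label{prop: even}
The properties in Lemma~\ref{lem: axioms} cannot hold when $d=2k\geq6$.
\end{prop}

\begin{proof}
Facets have $2k-1\geq k+1$ vertices, so there is a thin edge $xy$ by \ref{it: thin}. By \ref{it: avoid}, its link contains a basis $B$. By \ref{it: thin}, $y\approx z$ for some $z\in B$. By \ref{it: half}, the face $B\cup xy$ contains a basis $B'$ with two of the vertices $x,y,z$. These must be $x$ and $z$. By \ref{it: half} again, $B'\cup y$ contains a basis through $y$. This basis avoids $x$ and $z$, so it has at most $k-1$ vertices, a contradiction.
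\end{proof}

\subsection{The Odd Case}

Now let $d=2k+1$ with $k\geq4$, so that facets of $\mc H$ have $2k$ vertices. We begin by adapting the preceding proof to the link of a triangle.

\begin{lemma}\label{lem: triangle}
No triangle has three thin edges.
\end{lemma}

\begin{proof}
Suppose that $\Theta$ is such a triangle. Every basis has at most one vertex in $\Theta$. A facet containing $\Theta$ has $2k-3\geq k+1$ further vertices, so $\lk(\Theta)$ contains a thin edge $xy$. Since $1<k-2$, property \ref{it: avoid} gives a basis $B$ with $R:=B\setminus\Theta\in\lk(\Theta\cup xy)$. Applying \ref{it: half} to $B\cup\Theta$ and an edge of $\Theta$, we may assume that $B$ meets $\Theta$. Thus $|R|=k-1$.

Apply \ref{it: half} to the face $R\cup\Theta\cup y$ with $\tau=\Theta\cup y$. The resulting basis consists of one vertex of $\Theta$ and a set $R'=(R\setminus z)\cup y$ with $z\in R$. Every basis in $R\cup\Theta$ has the form $R\cup u$ with $u\in\Theta$. By \ref{it: half}, each edge of $\Theta$ contains such a vertex $u$, so at least two of the three vertices qualify. The same holds for $R'$. Hence $R\cup u$ and $R'\cup u$ are both bases for some $u\in\Theta$, and \eqref{eq: swap} gives $y\approx z$.

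By \ref{it: half}, the face $R\cup\Theta\cup xy$ contains a basis $B'$ with three vertices in $\Theta\cup xyz$. These must be $x$, $z$, and one vertex of $\Theta$. Applying \ref{it: half} to $B'\cup\Theta\cup y$ with $\tau=\Theta\cup y$ gives a basis through $y$. This basis avoids $x$ and $z$, so it has at most $2+(k-3)$ vertices, a contradiction.
\end{proof}

Let $B$ be a basis and $y$ a vertex of $\lk(B)$. The set $N_B(y)=\{u\in B:u\approx y\}$ is nonempty by \ref{it: thin}. We say that $y$ \emph{enters} $B$, \emph{replacing} $u\in B$, if $(B\setminus u)\cup y$ is a basis. In that case $N_B(y)=\{u\}$.

\begin{lemma}\label{lem: rules}
Let $B$ be a basis, and let $yz$ be an edge of $\lk(B)$.
\begin{enumerate}[label={(\alph*)}]
\item\label{it: one} If neither $y$ nor $z$ enters $B$, then $B\cup yz$ contains a basis through both. Consequently, one of them enters $B$ if $y\approx z$ or if $|N_B(y)\cup N_B(z)|\geq3$.
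\item\label{it: same} The vertices $y$ and $z$ cannot replace the same vertex of $B$.
\item\label{it: block} If $y\approx z$ and $y$ enters $B$, producing $B'$, then $z$ does not enter $B'$.
\item\label{it: path} If $xyz$ is a triangle of $\lk(B)$ with $x\approx y\approx z$, then both $x$ and $z$ enter $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement of \ref{it: one} is \ref{it: half} with $\tau=yz$. For the second, a basis through $y$ and $z$ shows that $y\not\approx z$. It also omits $N_B(y)\cup N_B(z)$, while omitting only two vertices of $B$.

If $y$ and $z$ both replace $u$, then $y\approx z$ by \eqref{eq: swap}, and $uyz$ contradicts Lemma~\ref{lem: triangle}. This proves \ref{it: same}. In \ref{it: block}, the vertex replaced by $y$ is not in $N_B(z)$, again by Lemma~\ref{lem: triangle}. So $N_{B'}(z)=N_B(z)\cup y$ has at least two elements.

For \ref{it: path}, it suffices by \ref{it: one} to show that $y$ does not enter $B$. Suppose that it replaces $u$, producing $B'$. By \ref{it: block}, neither $x$ nor $z$ enters $B'$. By \ref{it: one}, there is a basis $B''\subseteq B'\cup xz$ through $x$ and $z$. It avoids $y$, so $B''\subseteq(B\setminus u)\cup xz$. Now $u$ is a vertex of $\lk(B'')$, and Lemma~\ref{lem: triangle} gives $u\not\approx x$ and $u\not\approx z$. Hence $N_{B''}(u)=\varnothing$, a contradiction.
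\end{proof}

We next find a face containing a path of four thin edges. Take a thin edge $p_2p_3$. By \ref{it: avoid}, its link contains a basis, and this basis has a vertex $p_4\approx p_3$. Since $3<k$, the link of $p_2p_3p_4$ also contains a basis $B_0$. By \ref{it: path} and \ref{it: same}, the vertices $p_2$ and $p_4$ enter $B_0$, replacing distinct vertices $p_1$ and $p_5$, respectively. Put $P=p_1p_2p_3p_4p_5$. Then $B_0\cup P$ is a face, and
\[ p_1\approx p_2\approx p_3\approx p_4\approx p_5. \]
No edge among $p_1,p_3,p_5$ is thin, by Lemma~\ref{lem: triangle} and because $p_1,p_5\in B_0$.

\begin{lemma}\label{lem: middle}
If $B$ is a basis and $B\cup P$ is a face, then $p_3\notin B$.
\end{lemma}

\begin{proof}
Take a counterexample with $|B\cap p_1p_5|$ as large as possible. Note that $p_2,p_4\notin B$. If $B$ contains both $p_1$ and $p_5$, then neither $p_2$ nor $p_4$ enters $B$, although $N_B(p_2)\cup N_B(p_4)\supseteq p_1p_3p_5$. This contradicts \ref{it: one}.

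By symmetry, we may thus assume $p_1\notin B$. The vertex $p_1$ cannot replace $p_3$ or $p_5$, so by the choice of $B$ it does not enter $B$. By \ref{it: one}, $p_2$ enters $B$, necessarily replacing $p_3$. If $p_5\notin B$, the same argument shows that $p_4$ replaces $p_3$, contrary to \ref{it: same}. Hence $p_5\in B$, and $p_4$ does not enter $B$. But $N_B(p_4)$ contains $p_3$ and $p_5$, and $N_B(p_1)$ contains a third vertex. This contradicts \ref{it: one} for the edge $p_1p_4$.
\end{proof}

\begin{prop}\label{prop: odd}
The properties in Lemma~\ref{lem: axioms} cannot hold when $d=2k+1\geq9$.
\end{prop}

\begin{proof}
Let $F$ be a facet containing $B_0\cup P$. Since $|B_0\cup P|=k+3<2k$, there is a vertex $z\in F\setminus(B_0\cup P)$. By Lemma~\ref{lem: middle}, no basis in $F$ contains $p_3$. So \ref{it: one}, applied to $zp_3$, shows that $z$ enters $B_0$, replacing some $z'$. By \ref{it: same}, $z'$ is neither $p_1$ nor $p_5$. Thus $zz'$ is a thin edge in $F\setminus P$, and
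\[ z\not\approx p_1,\qquad z'\not\approx p_1. \]
We use only these properties of $z$ and $z'$, which are symmetric. By Lemma~\ref{lem: triangle}, we may therefore also assume $z\not\approx p_3$.

Apply \ref{it: dual} with $\tau=p_1p_2p_3$, $\sigma_1=p_4p_5$, and $\sigma_2=F\setminus P$ to obtain a basis $B$ and an index $i$.

Suppose that $i=1$. Then $B\cup P$ is a face, and $B$ avoids $p_4$ and $p_5$. It avoids $p_3$ by Lemma~\ref{lem: middle}. By \ref{it: path}, applied to $p_3p_4p_5$, the vertex $p_3$ enters $B$. The resulting basis contradicts Lemma~\ref{lem: middle}.

Suppose that $i=2$. Then $|B\setminus\tau|\leq2$, which forces $B\cap\tau=p_1p_3$ because $k\geq4$. Moreover, $p_2zz'\in\lk(B)$. The set $N_B(p_2)$ contains $p_1$ and $p_3$, while $N_B(z)$ contains neither. Hence $p_2$ does not enter $B$, and by \ref{it: one}, $z$ does. The resulting basis $B'$ contains $p_1$, $p_3$, and $z$. Now $p_2$ does not enter $B'$, and by \ref{it: block} neither does $z'$. Since $N_{B'}(p_2)\cup N_{B'}(z')\supseteq p_1p_3z$, this contradicts \ref{it: one}.
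\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: class}]
For $d\in\{4,5,7\}$, Theorem~\ref{thm: lower} applies with $k=\lfloor d/2\rfloor$ and matches the upper bound in \eqref{eq: known}. For $d=6$ or $d\geq8$, a failure of the stated limit would produce a complex $\mc H$ satisfying Lemma~\ref{lem: axioms}. Propositions~\ref{prop: even} and~\ref{prop: odd} rule this out.
\end{proof}

\begin{thebibliography}{DFLWZ26}

\bibitem[Adi18]{Adi}
K.~Adiprasito.
Combinatorial Lefschetz theorems beyond positivity.
arXiv:1812.10454, 2018.

\bibitem[CF13]{CF}
D.~Conlon and J.~Fox.
Graph removal lemmas.
In \emph{Surveys in Combinatorics 2013}, pages 1--49. Cambridge University Press, 2013.

\bibitem[CN23]{CN}
M.~Chudnovsky and E.~Nevo.
Stable sets in flag spheres.
\emph{European J. Combin.}, 110, 2023. arXiv:2110.14394.

\bibitem[DFLWZ26]{DFLWZ}
J.~A. De~Loera, E.~X. Fang, J.~Lu, T.~Wei, and H.~Zheng.
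Sharp bounds on the independence number of simplicial spheres.
arXiv:2608.05568, 2026.

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem[EFR86]{EFR}
P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl.
The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\emph{Graphs Combin.}, 2:113--121, 1986.

\bibitem[KX23]{KX}
K.~Karu and E.~Xiao.
On the anisotropy theorem of Papadakis and Petrotou.
\emph{Algebr. Comb.}, 6, 2023. arXiv:2204.07758.

\bibitem[LN16]{LN}
F.~H. Lutz and E.~Nevo.
Stellar theory for flag complexes.
\emph{Math. Scand.}, 118:70--82, 2016.

\bibitem[Mun84]{Mun}
J.~R. Munkres.
\emph{Elements of Algebraic Topology}.
Addison-Wesley, 1984.

\bibitem[PP20]{PP}
S.~A. Papadakis and V.~Petrotou.
The characteristic 2 anisotropicity of simplicial spheres.
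arXiv:2012.09815, 2020.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson.
\emph{Introduction to Piecewise-Linear Topology}.
Springer, 1972.

\bibitem[Sch28]{Sch}
E.~Sch\"onhardt.
\"Uber die Zerlegung von Dreieckspolyedern in Tetraeder.
\emph{Math. Ann.}, 98:309--312, 1928.

\bibitem[Sha26]{Shah}
V.~Shah.
Large independent sets in flag spheres.
arXiv:2606.16109, 2026.

\end{thebibliography}

\end{document}
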